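\documentclass[aps,prb,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\e}{{\bf e}}
\newcommand{\V}{{\cal V}}

\begin{document}

\title{Mass of the small polaron with a long-range electron-phonon interaction on an infinite lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The mass of a strongly coupled polaron is calculated on an infinite hypercubic lattice of any dimension, for an electron-phonon force of any range and any ratio of the phonon frequency $\omega$ to the hopping integral $t$. The result is $m/m^*\simeq e^{-g^2}(2g^2P^2)^\nu/\Gamma(1+\nu)$. Here $g^2$ is the Lang-Firsov exponent, $\nu=t^2/(2g^2\omega^2)$, and $P$ is an explicit lattice factor that two-site models miss. The formula is proved with a two-sided error bound and without the Born-Oppenheimer approximation. It is asymptotically exact, prefactor included, throughout the crossover from nonadiabatic to adiabatic tunnelling. For $\omega\to0$ it gives the exponent through second order in the inverse coupling.
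\end{abstract}

\maketitle

An electron in a deformable lattice carries a distortion with it and becomes heavy \cite{lan}. When the binding energy $E_p$ exceeds the half-bandwidth, the electron occupies essentially one site and moves by tunnelling. Holstein \cite{hol} and Lang and Firsov \cite{fir} found that the hopping integral of this {\it small polaron} is $te^{-g^2}$ for fast phonons, with $g^2\propto E_p/\omega$. For slow phonons Holstein kept two sites and estimated the level splitting in an adiabatic double well.

A long-range force reduces $g^2$ at a given $E_p$. The small Fr\"ohlich polaron (SFP) is therefore far lighter than the small Holstein polaron (SHP) \cite{alekor}, as numerical studies confirm \cite{num}. Alexandrov and Yavidov \cite{ay} carried this comparison to the adiabatic regime. They confined the electron to two sites, cut the force off at the nearest ions, and used the Born-Oppenheimer and WKB approximations. Vector vibrations were added in Ref.~\cite{yav}.

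More is known for a local force. Alexandrov, Kabanov and Ray \cite{akr} corrected the two-site formula of Holstein. Adiabatic polarons on the infinite Holstein lattice were studied by Kabanov and Mashtakov \cite{kab}, and the crossover to nonadiabatic motion on a chain by Bari\v{s}i\'c and Bari\v{s}i\'c \cite{bar}. For two crossing parabolas, Benderskii, Vetoshkin and Kats \cite{ben} joined the two regimes semiclassically by a Landau-Zener factor. Strong coupling at low frequency remains demanding numerically, and variational states with excellent energies can have difficulty with the mass \cite{wal}. The strong-coupling mass of the {\it large} polaron has now been established rigorously \cite{bro}, but we know of no such result for the small polaron. Here we obtain one, keeping all sites and the whole force. The result is Eq.~(\ref{main}), with $t_0$ given by Eq.~(\ref{t0}).

We take one electron on the lattice $\mathbb{Z}^d$, coupled to ions of mass $M$ and frequency $\omega$:
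\begin{equation}
H=-t\sum_{n,a}c^\dagger_{n+a}c_n+\sum_m\left(-\frac{1}{2M}\frac{\partial^2}{\partial u_m^2}+\frac{M\omega^2u_m^2}{2}\right)+\sum_{n,m}f_m(n)u_mc^\dagger_nc_n .
\end{equation}
Here $t>0$, and $a$ runs over the $z=2d$ nearest-neighbour vectors. The force $f_m(n)$ is a square-summable function of $m-n$. Define
\begin{equation}
E_p=\frac{1}{2M\omega^2}\sum_mf_m^2(0),\qquad W(n)=\frac{1}{4M\omega^3}\sum_m\left[f_m(n)-f_m(0)\right]^2 .
\end{equation}
Our only further assumption on the force is
\begin{equation}
W(a)=g^2\equiv\gamma E_p/\omega>0\ \ \mbox{for all }a,\qquad W(n)\ge g^2\ \ \mbox{for all }n\ne0 .
\label{ass}
\end{equation}
It holds for every nonzero $f\ge0$ that has cubic symmetry about a site or a cell centre and does not increase away from that point along any axis. The reason is that the overlap of two concentric symmetric unimodal sequences does not increase when one is shifted. The Holstein model, the model of Ref.~\cite{ay}, and the Fr\"ohlich force of Ref.~\cite{alekor}, with or without screening, are all included.

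For $\omega>0$ the ground state $\Psi$ at zero momentum is positive, nondegenerate and separated by a gap from the rest of the spectrum at that momentum \cite{low}. The lowest band is thus analytic near $k=0$. We define the renormalised hopping integral along a unit lattice vector $\e$ by
\begin{equation}
E(k\e)=E_0+\tilde tk^2+O(k^4),\qquad m^*/m=t/\tilde t .
\end{equation}
The two parameters that matter are
\begin{equation}
\nu=\frac{t^2}{2g^2\omega^2},\qquad
\epsilon=\frac{\sqrt{1+\nu}}{g}=\left[\frac{\omega}{\gamma E_p}+\frac{t^2}{2\gamma^2E_p^2}\right]^{1/2}.
\end{equation}
Strong coupling means that $\epsilon$ is small. The adiabaticity parameter $\nu$ is arbitrary.

Until the result is stated we put $\omega=1$, write $W=g^2$, and measure energy from the ground state at $t=0$. Then $1+\nu=\epsilon^2W$, $t\le\sqrt2\,\epsilon W$ and $W(n)\le2W/\gamma$. Positive constants $c$, $C$, and those implied by $O(\cdot)$, depend only on $d$ and $\gamma$. We take $\epsilon$ small compared with them. The symbol $|n|$ denotes the number of steps from $0$ to $n$.

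We start from the expansion in powers of $t$, whose first term is the nonadiabatic result. Rescale $u$ by $\sqrt{M/2}$, and let $v_n$ be the vector with components $v_{nm}=-f_m(n)/\sqrt{2M}$. Then $\|v_n\|^2=E_p$ and $\|v_n-v_{n'}\|^2=2W(n-n')$. With the electron at $n$, the ions have the Hamiltonian
$h_n=\sum_m[-\frac14\partial_m^2+(u_m-v_{nm})^2-\frac12]$.
The operator $e^{-TH}$ is a sum over electron paths $X_s$. The symbol $\sum_X$ includes a factor $t$ for each jump and the integration over the jump times $s_i$. Along a path the ions evolve by the time-ordered exponential $U_X$ of $-\int h_{X_s}ds$. Its matrix element between the initial and final displaced vacua is $e^{-S[X]}$, where \cite{fey}
\begin{align}
S[X]&=\frac12\sum_{i,k}e^{-|s_i-s_k|}\,w_i\cdot w_k
=\frac12\iint e^{-|s-s'|}W(X_s-X_{s'})\,ds\,ds'\nonumber\\
&=\min_u\int\left(\|\dot u\|^2+\|u-v_{X_s}\|^2\right)ds .
\label{S}
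\end{align}
Here $w_i$ is the jump of $v_X$ at $s_i$, and the path is continued by constants to all times. One jump has $S=W$ and gives the Lang-Firsov value $te^{-W}$. When $\nu$ is not small, all orders contribute.

To control them we express $\tilde t$ through paths of finite duration. The ground state defines a reversible Markov process $Y_s=(X_s,u_s)$, stationary as seen from the electron. We denote its averages by $\langle\cdot\rangle$ and use the following standard facts \cite{spo}. The law of $X$ is the limit of the normalised weights $e^{-S}$ on long intervals. For given $X$, the vector $u_s$ has the Gaussian law ${\cal G}_{q_s}$ with covariance $1/4$ and mean $q_s=\frac12\int e^{-|s-s'|}v_{X_{s'}}ds'$. To first order in $k$ the Bloch state is $\Psi(1+ikF)$, where $F-X\cdot\e$ is translation invariant and square integrable. Finally, $F(Y_s)$ is a martingale and $\tilde t$ is the Dirichlet form of $F$, so that
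\begin{equation}
\left\langle[F(Y_T)-F(Y_0)]^2\right\rangle=2\tilde tT,\qquad
\tilde t\ge\tfrac14\left\langle\|\nabla_uF\|^2\right\rangle .
\label{F}
\end{equation}

Let $J_-$ and $J_+$ be the sites on which the path spends the most time during $[0,b]$ and $[T-b,T]$, where $2b<T$. Ties have probability zero. Then
\begin{equation}
2\tilde t\,(T-2b)\le\left\langle[(J_+-J_-)\cdot\e]^2\right\rangle .
\label{J}
\end{equation}
To see this, condition on $Y$ in $[b,T-b]$. By reversibility, the conditional mean of $(J_+-J_-)\cdot\e$ is the increment of a single function $F+\zeta$, with $\zeta$ translation invariant. The increment of $F$ is orthogonal to $\zeta(Y_b)$ and, by time reversal, to $\zeta(Y_{T-b})$. Equation (\ref{J}) now follows from Eq.~(\ref{F}).

The unknown $\Psi$ is removed by a reflection bound of the chessboard type \cite{fils}. For any functional $\Theta\ge0$ of the jumps in $[0,T]$,
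\begin{equation}
\langle\Theta\rangle\le e^{TE_0}\sum_X\Theta\,\|U_X\|\le e^{TE_0}\sum_X\Theta\,e^{-S_T[X]} ,
\label{chess}
\end{equation}
where paths that differ by a lattice translation are counted once. The action $S_T$ is the last form of Eq.~(\ref{S}), restricted to $[0,T]$ with $u$ free at both ends. Its minimiser is $u(s)=\int\kappa(s,s')v_{X_{s'}}ds'$, and
\begin{equation}
S_T=\int_0^T\!\!\int_0^T\kappa(s,s')W(X_s-X_{s'})\,ds\,ds',\qquad
\kappa=\frac{\cosh s_<\cosh(T-s_>)}{\sinh T},\qquad \int_0^T\kappa\,ds'=1 .
\label{ST}
\end{equation}
To prove the second inequality in Eq.~(\ref{chess}), note that $U_X$ preserves positivity and a displaced vacuum $\Omega$ is strictly positive. Hence $\|U_X\|=\lim_k(\Omega,(U_X^\dagger U_X)^k\Omega)^{1/2k}$. This matrix element belongs to the path run forth and back $k$ times, whose action is at least $2kS_T$.

We next show that
\begin{equation}
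E_0=-z\nu+O\big((1+\nu)\epsilon\big).
\label{E0}
\end{equation}
For the upper bound, freeze the ions in the ground state of $h_0$. Give the electron amplitude $1$ at the origin and $t/2W$ on its neighbours. The trial energy is $-z\nu[1+O(\epsilon^2)]$.

For the lower bound use Eq.~(\ref{chess}) with $\Theta=1$ and $T=1$. Put the origin at the most occupied site, and let $\ell$ be the time spent elsewhere. Equation (\ref{ST}) gives both $S_1\ge cW\ell$ and $S_1\ge2W\ell(1-C\ell)$. Since $\sum_X1=e^{zt}$, paths with $\ell>C\epsilon$ contribute at most $e^{-\epsilon W}\le\epsilon$ if $C$ is large. In the other paths the time spent off the origin is penalised at a rate $A=2W(1-C\epsilon)$ or more. Complete excursions from the origin then have weight at most $zt^2/(A-zt)$ per unit time. An incomplete excursion at either end has weight at most $zt/(A-zt)$. Allowing excursions to overlap gives $e^{-E_0}\le(1+C\epsilon)e^{z\nu(1+C\epsilon)}$, as required.

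Equation (\ref{E0}) also shows that the electron seldom leaves its site. Let $y_\pm=\int_0^\infty e^{-r}\,{\bf 1}[X_{\pm r}\ne X_0]\,dr$. The mean action per unit time is at least $W\langle y_\pm\rangle$. By Jensen's inequality it is at most $2(E_0-E_0')$, where $E_0'$ is the energy with $W(n)$ halved. Therefore
\begin{equation}
\langle y_\pm\rangle\le C(1+\nu)/W=C\epsilon^2 .
\label{y}
\end{equation}

We now turn to tunnelling. From here on
\begin{equation}
b=8\ln(1/\epsilon),\qquad 4b\le T\le\epsilon^{-1/2},\qquad \vartheta=(1+\nu)\epsilon T^{3/2}.
\end{equation}
Fix $j\ne0$ with $W(j)\le3W/2$. The {\it kink} at time $\sigma$ is the function equal to $0$ before $\sigma$ and to $j$ after it. Let $X$ be a path with the same limits. Let $\ell_\sigma$ be the total time during which it differs from the kink, and let $\xi_s$ be $v_{X_s}$ minus its value on the kink. The action is quadratic in $v_X$, so exactly
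\begin{equation}
S[X]=W(j)+\V_\sigma-Q_\sigma,\qquad
\V_\sigma=\int V_{X_s}(s-\sigma)\,ds,\qquad
Q_\sigma=\frac12\iint e^{-|s-s'|}\xi_s\cdot\xi_{s'}\,ds\,ds'\ge0 .
\label{split}
\end{equation}
The potential obeys $V_n(s)=V_{j-n}(-s)$ and
\begin{equation}
V_n(s)=2(1-e^s)W(n)+e^s\left[W(n)+W(n-j)-W(j)\right],\qquad s\le0 .
\label{V}
\end{equation}
It vanishes on the kink, equals $2W(j)(1-e^{-|s|})$ on the other one of the sites $0,j$, and is at least $W/2$ on all remaining sites. From this, and by differentiating in $\sigma$,
\begin{equation}
\V_\sigma\ge cW\min(\ell_\sigma,\ell_\sigma^2),\qquad
\V_\sigma'=(v_j-v_0)\cdot\!\int e^{-|s-\sigma|}\xi_s\,ds,\qquad
\V_\sigma''=2W(j)\left[1+O(\ell_\sigma)\right].
\label{conv}
\end{equation}
At a stationary point the nonlocal term is small:
\begin{equation}
Q_\sigma\le C\ell_\sigma\V_\sigma\qquad\mbox{if }\V_\sigma'=0 .
\label{Q}
\end{equation}
Indeed, put $\sigma=0$ and split the kernel $e^{-|s-s'|}$ into $e^{-|s|-|s'|}$ and a remainder. The remainder lies between $0$ and $1-e^{-2|s|}$, so it contributes at most $C\ell_0\V_0$. The first part gives $\frac12\|\int e^{-|s|}\xi_sds\|^2$. The component of this vector along $v_j-v_0$ vanishes. The rest comes from the time spent outside $\{0,j\}$, which is at most $\min(\ell_0,2\V_0/W)$. This proves Eq.~(\ref{Q}).

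The central quantity is thus the amplitude of one electron in a {\it given} potential,
$Z_j=\sum_Xe^{-\V_\sigma}$. The paths run from $0$ at time $0$ to $j$ at time $T$, and $b/4\le\sigma\le T-b/4$. By the symmetry of $V$,
\begin{equation}
Z_j=\sum_n\phi_n(0)\bar\phi_{j-n}(0),\qquad
\dot\phi_n=t\sum_a\phi_{n+a}-V_n(s)\phi_n .
\label{lin}
\end{equation}
The solutions $\phi$ and $\bar\phi$ start from $\delta_{n0}$ at $s=-\sigma$ and $s=\sigma-T$, respectively.

Consider first the two-level equations
\begin{equation}
\dot\chi_0=\tau\chi_1,\qquad\dot\chi_1=\tau\chi_0-G(1-e^s)\chi_1\qquad(s\le0),
\end{equation}
with $W\le G\le4W$ and $0<\tau\le Ct$. Let $\mu>0$ solve $\mu(\mu+G)=\tau^2$. Substituting a power series in $e^s$ gives the solution
\begin{equation}
\chi_0=e^{\mu s}\,{}_1F_1(\mu;G+2\mu+1;Ge^s)
=\frac{\Gamma(G+2\mu+1)\,e^{\mu s}}{\Gamma(\mu)\Gamma(G+\mu+1)}\int_0^1y^{\mu-1}(1-y)^{G+\mu}\exp(Gye^s)\,dy .
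\label{kum}
\end{equation}
The series shows that $\chi_0$ and $\chi_1$ are positive and increasing, and that $1\le e^{-\mu s}\chi_0\le(1-e^s)^{-\mu}$. The ratio $\rho=\chi_1/\chi_0$ obeys $\dot\rho=\tau(1-\rho^2)-G(1-e^s)\rho$, so $\rho\le1$. For $s\ge-G^{-1/2}$ we have $\dot\rho\ge\tau-(\tau+\sqrt G)\rho$. Using also $\dot\chi_1\ge0$, we obtain
\begin{equation}
\rho(s)\le\min\left\{1,\frac{\tau}{G(1-e^s)}\right\},\qquad \rho(0)\ge\frac{c\tau}{\epsilon W}.
\label{rho}
\end{equation}

At $s=0$ the factor $(1-y)^{G+\mu}e^{Gy}$ in Eq.~(\ref{kum}) is at most $e^{-Gy^2/2}$. For $y\le1/2$ it is at least $e^{-Gy^2/2-Gy^3-2\mu y}$. Under the normalised weights $y^{\mu-1}e^{-Gy^2/2}$ and $y^{\mu}e^{-Gy^2/2}$, the $k$th moment of $y$ is $O(\epsilon^k)$ for $k\le3$. By Jensen's inequality the factor can therefore be replaced by the Gaussian on $(0,\infty)$, at the cost of $e^{O((1+\nu)\epsilon)}$. In $\chi_1=\dot\chi_0/\tau$, the derivative of $e^{\mu s}$ has relative size $O(\epsilon)$ by Eq.~(\ref{rho}). The two Gaussian integrals and the duplication formula for $\Gamma(\mu/2)\Gamma((\mu+1)/2)$ then give
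\begin{equation}
2\chi_0(0)\chi_1(0)=\tau\sqrt{\frac{2\pi}{G}}\,\frac{G^\mu}{\Gamma(1+\mu)}\,e^{O((1+\nu)\epsilon)} .
\label{LZ}
\end{equation}

The other sites are included by comparison. Since $t>0$, a function that satisfies the equation in (\ref{lin}) with $\ge$ in place of $=$ stays above $\phi$ if it starts above it. The same holds with both inequalities reversed. Put $\theta=4zt/W$. For an upper bound take
\begin{equation}
\phi^+_0=\Sigma\chi_0,\qquad\phi^+_j=\Sigma\chi_1,\qquad
\phi^+_n=\Sigma\left(\alpha_n\chi_0+\theta^{|n-j|}\chi_1\right)\quad(n\ne0,j).
\end{equation}
Here $\alpha_n=(1+C\epsilon)t/V_n\le\theta$ for $|n|=1$, and $\alpha_n=\theta^{|n|}$ otherwise. The remaining quantities are fixed by $\Sigma(-\sigma)=1$ and
\begin{equation}
\frac{\dot\Sigma}{\Sigma}=t\sum_{a\ne j}\alpha_a+C\nu\,{\bf 1}[s>-\epsilon],\qquad
G=2W(j)(1-C\epsilon),\qquad
\tau=\begin{cases}t(1+z\theta^2),&|j|=1,\\ zt\theta^{|j|-1},&|j|\ge2.\end{cases}
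\label{par}
\end{equation}
At $n\ne0,j$ the inequality holds separately for the coefficients of $\chi_0$ and $\chi_1$. This uses $V_n\theta\ge2zt$, $|\dot V_n|\le CV_n$, and the fact that $\Sigma,\chi_0,\chi_1$ increase. At $n=0$ it holds by the choice of $\Sigma$ and $\tau$. At $n=j$ the choice of $\tau$ leaves a term at most $zt\theta\,\Sigma\chi_1$. It is absorbed by Eq.~(\ref{par}), because $zt\theta=8z^2\nu$ and
\begin{equation}
\nu\le2\epsilon W(1-e^s)+\nu\,{\bf 1}[s>-\epsilon].
\label{abs}
\end{equation}
Thus $\phi\le\phi^+/\chi_0(-\sigma)$. In the resulting bound on $Z_j$, the terms $n\ne0,j$ are at most $C^{|j|}\epsilon$ times the terms $n=0,j$. This follows from $\sum_n\theta^{|n|+|n-j|}\le(C\theta)^{|j|}$ and from $\theta^{|j|}\chi_0(0)\le C\epsilon\chi_1(0)$, a consequence of Eq.~(\ref{rho}).

For a lower bound at $j=\e$ take $\phi^-_0=\Sigma\chi_0$, $\phi^-_\e=\Sigma\chi_1$, $\phi^-_a=\Sigma\alpha_a\chi_0$ for $a\ne\e$, and zero elsewhere. Now $\tau=t$, and the signs of the constants $C$ in $\alpha_a$, $\dot\Sigma/\Sigma$ and $G$ are reversed. The reversed inequality is immediate at $0$ and follows from Eq.~(\ref{abs}) at $\e$. At the other neighbours it follows from $\dot\phi^-_a/\phi^-_a\le C\nu+t+C\le C\epsilon W$. At $s=-\sigma+\epsilon$, paths with at most one jump give $\phi_0\ge1$ and $\phi_a\ge(1-C\epsilon)t/2W$ for every $a$. By Eq.~(\ref{rho}), $\phi\ge(1-C\epsilon)\phi^-/\phi^-_0(-\sigma+\epsilon)$ at that time, and hence at all later times.

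In both bounds, integration of $t^2/V_a$ with Eq.~(\ref{V}) yields
\begin{equation}
\ln\Sigma(0)=\nu\sum_{a\ne j}\left[\sigma+\ln\frac{2W}{V_a(0)}\right]+O(\vartheta).
\label{Sig}
\end{equation}
For $j=\e$ we have $V_a(0)=W(a-\e)$ and $\mu=\nu[1+O(\epsilon)]$. Replacing $\mu$ by $\nu$ and $G$ by $2W$ changes the logarithm of Eq.~(\ref{LZ}) by $O((1+\nu)\epsilon b)$. Equations (\ref{LZ}) and (\ref{Sig}) therefore give
\begin{equation}
\sqrt{W/\pi}\,e^{-W}Z_{\pm\e}=t_0\,e^{z\nu T+O(\vartheta)},
\label{Ze}
\end{equation}
where
\begin{equation}
t_0=t\,e^{-g^2}\,\frac{(2g^2P^2)^\nu}{\Gamma(1+\nu)},\qquad
P=\prod_{a\ne\e}\frac{2g^2}{W(a-\e)} .
\label{t0}
\end{equation}
Since $(\nu/e)^\nu\le\Gamma(1+\nu)\le(1+\nu)^\nu$,
\begin{equation}
(c/\epsilon^2)^\nu\le t_0e^{W}/t\le e^{C(1+\nu)b}.
\label{size}
\end{equation}
For $|j|\ge2$ all $z$ neighbours enter Eq.~(\ref{Sig}). Now $\mu\le C\epsilon^2\nu$, so $G^\mu/\Gamma(1+\mu)\le e^{C\vartheta}$. The logarithms in Eq.~(\ref{Sig}) give at most $e^{C\nu}$, which is less than the left side of Eq.~(\ref{size}). Hence
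\begin{equation}
\sqrt{W}\,e^{-W}Z_j\le(C\epsilon)^{|j|-1}\,t_0\,e^{z\nu T+C\vartheta},\qquad|j|\ge2 .
\label{Zj}
\end{equation}
These estimates also apply with $W(n)$ replaced by $W(n)/4$. So we can fix $B=C(1+\nu)T$ with a constant large enough that
\begin{equation}
e^{-B/4}\sqrt W\sum_Xe^{-\V_\sigma/4}\le(C\epsilon)^{|j|-1}\,t\,e^{-(1+\nu)T}.
\label{tail}
\end{equation}
By Eq.~(\ref{conv}), $\V_\sigma\le B$ implies $\ell_\sigma\le\eta\equiv C\epsilon\sqrt T$, where we take $C\ge1$. Note that $\eta B=O(\vartheta)$.

We can now bound $\tilde t$ from above, using Eqs.~(\ref{J}) and (\ref{chess}). Put $J_-=0$ and $J_+=j\ne0$, and fix a small constant $\beta$. A path with $N$ jumps has $|j|\le N$, and $\sum_XN^2\le ztTe^{2ztT}$, with $ztT\le C\epsilon^{1/2}W$. Paths with $S_T>(1+\beta)W$ therefore contribute at most $\epsilon Tt_0$ to $\sum_X(j\cdot\e)^2e^{-S_T}$.

We claim that every remaining path is close to a kink. Continue it evenly with period $2T$, and let
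$p_n(s)=\int_0^\infty e^{-r}\,{\bf 1}[X_{s-r}=n]\,dr$. Then $\sum_np_n=1$ and $\dot p_n={\bf 1}[X_s=n]-p_n$. The kernel $\kappa$ is the sum of $\frac12e^{-|s-s'|}$ over mirror images. Equation (\ref{ass}) thus gives
\begin{equation}
2+2\beta\ge\frac{2S_T}{W}\ge\oint(1-p_{X_s})\,ds=\sum_n(\mbox{total rise of $p_n$ in one period}).
\label{rise}
\end{equation}
Say that the path is settled at $n$ when $X_s=n$ and $p_n>1-\beta$. It is unsettled for a time at most $3/\beta$ per period. It settles on at most two sites, since otherwise three of the $p_n$ would each rise by $1-2\beta$. As $b>9/\beta$, these two sites are $0$ and $j$. Cut the period into two arcs, at one time settled at $0$ and one settled at $j$. The rise of $p_j$ on the arc from $0$ to $j$, together with that of $p_0$ on the other arc, is at least $2-4\beta$. So on the first arc
\begin{equation}
\int_{X_s\ne j}(1-p_{X_s})\,ds\le6\beta .
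\end{equation}
On this arc each $p_n$ with $n\ne0,j$ stays below $7\beta$, so such sites take a time $O(\beta)$. The total fall of $p_j$ is $\int_{X_s\ne j}p_j\,ds\le6\beta$. Consider the first time at which $p_j=\sqrt\beta$. Before it, the path spends a time $O(\sqrt\beta)$ at $j$. After it $p_j\ge\sqrt\beta/2$, so the path spends at most $12\sqrt\beta$ away from $j$. The other arc is treated alike.

The periodic path thus agrees, up to a time $O(\sqrt\beta)$, with a square wave that switches twice per period. One of the two half-periods contains at most one switch. By evenness and the definition of $J_\pm$, the path on $[0,T]$ has $\ell_\sigma\le C\sqrt\beta$ for some $\sigma$ at least $b/2-1$ from both ends. This proves the claim. Changing a path during a time $\ell$ changes $S_T$ by $O(W\ell)$, so also $W(j)\le3W/2$.

Extend the path by $0$ to the left of $[0,T]$ and by $j$ to the right. By Eq.~(\ref{conv}), $\V$ has a stationary point $\bar\sigma$ within $C\sqrt\beta$ of $\sigma$, and $\ell_{\bar\sigma}\le C\sqrt\beta$. Continuing the minimiser $u$ of $S_T$ by exponential relaxation gives
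\begin{equation}
S\le S_T+\|u(0)-v_0\|^2+\|u(T)-v_j\|^2 .
\end{equation}
Now $\kappa(0,s)\le3e^{-s}$, and the deviations from the kink at $|s-\bar\sigma|>1$ last at most $\min(\ell_{\bar\sigma},C\V_{\bar\sigma}/W)$. Each boundary term is therefore at most $C\ell_{\bar\sigma}\V_{\bar\sigma}+CWe^{-b/2}$. With Eqs.~(\ref{split}) and (\ref{Q}),
\begin{equation}
S_T\ge W(j)+(1-C\ell_{\bar\sigma})\V_{\bar\sigma}-C\vartheta .
\end{equation}
We choose $\beta$ so that $C\ell_{\bar\sigma}\le1/2$.

The kink time now serves as the collective coordinate of instanton theory \cite{col}. If $\V_{\bar\sigma}\le B$, then $\ell_{\bar\sigma}\le\eta$. Equation (\ref{conv}) and Gaussian integration over $|\sigma-\bar\sigma|\le\eta$, where $W\eta^2\ge T$, give
\begin{equation}
e^{-S_T}\le e^{-W(j)+C\vartheta}\sqrt{W(j)/\pi}\int_{b/4}^{T-b/4}e^{-\V_\sigma}d\sigma .
\end{equation}
If $\V_{\bar\sigma}>B$, integration over $|\sigma-\bar\sigma|\le W^{-1/2}$ gives instead
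$e^{-S_T}\le Ce^{-W-B/4+C\vartheta}\sqrt W\int e^{-\V_\sigma/4}d\sigma$.

The paths in this sum have free ends, but they visit $0$ in the first unit of time and $j$ in the last. The piece before the first visit has total weight at most $zt/(W/2-zt)$, and can be replaced by a stay at $0$, which has weight one. The same applies at the other end. Fixing the ends thus costs a factor $1+C\epsilon$. Summing over $j$ with Eqs.~(\ref{Ze}), (\ref{Zj}) and (\ref{tail}), and using Eq.~(\ref{E0}), we find
\begin{equation}
\tilde t\,(T-2b)\le T\,t_0\,e^{C\vartheta}.
\label{up}
\end{equation}
In particular $\tilde t\le e^{-W/2}$, by Eq.~(\ref{size}).

For the lower bound we first show that $F$ is almost constant in each well, an idea familiar from the theory of metastability \cite{bov}. Call a time $s$ quiet if $\|q_s-v_{X_s}\|^2\le W/100$. By Eq.~(\ref{y}) a given time is quiet with probability at least $1/2$. With the electron at the origin, Eq.~(\ref{F}) then supplies a quiet value $q_*$ for which $\int\|\nabla_uF\|^2d{\cal G}_{q_*}\le8\tilde t$. The Gaussian Poincar\'e inequality bounds the variance of $F$ under ${\cal G}_{q_*}$ by $2\tilde t$. For any other quiet $q$ the Schwarz inequality gives
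\begin{equation}
\left|\int F\,d{\cal G}_q-\int F\,d{\cal G}_{q_*}\right|\le\sqrt{2\tilde t}\;e^{2\|q-q_*\|^2}\le\sqrt2\,e^{-W/6}.
\end{equation}
So at a quiet time the mean of $F(Y_s)$ for given $X$ is $X_s\cdot\e+{\rm const}+O(e^{-W/6})$. Equation (\ref{F}) implies
\begin{equation}
2\tilde tT\ge(1-\epsilon)\,{\rm Prob}\left\{X_T-X_0=\pm\e,\ \mbox{$0$ and $T$ quiet}\right\}.
\label{prob}
\end{equation}

Let ${\cal K}$ be the set of paths from $0$ to $\e$ on $[0,T]$ that have $\V_\sigma\le B$ for some $\sigma\in[b,T-b]$. For a given path all such $\sigma$ lie in an interval of length at most $2\eta$. On it $\V''_\sigma\ge2W(1-C\eta)$ and $S\le W+\V_\sigma$. The integral of $e^{-W-\V_\sigma}$ over these $\sigma$ is therefore at most $(1+C\eta)\sqrt{\pi/W}\,e^{-S}$. We sum over paths and remove the restriction $\V_\sigma\le B$ by Eq.~(\ref{tail}). Equation (\ref{Ze}) then gives
\begin{equation}
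\sum_{X\in{\cal K}}e^{-S[X]}\ge(T-2b)\,t_0\,e^{z\nu T-C\vartheta}.
\label{K}
\end{equation}

Finally, cut a long path at time $0$ and insert a path from ${\cal K}$, translating the future by $\e$. The normalisation changes by a factor that tends to $e^{TE_0}$. By Eq.~(\ref{y}), the original path has $y_\pm\le\epsilon^{3/2}$ with probability $1-O(\epsilon^{1/2})$. On this event the sum $\sum_ie^{-|s_i|}w_i$ has norm $O(\epsilon^{3/2}\sqrt W)$, for the past and for the future separately. The same holds for the inserted path, seen from either end, since its deviations at $|s-\sigma|>1$ last $O(\epsilon^2T)$. Hence the times $0$ and $T$ are quiet. By the first form of Eq.~(\ref{S}), the interactions among the three pieces are $O(W\epsilon^3)=O(\vartheta)$, both before and after the insertion. The direction $-\e$ contributes equally. Equations (\ref{E0}), (\ref{prob}) and (\ref{K}) now yield
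\begin{equation}
\tilde t\,T\ge(1-C\epsilon^{1/2})(T-2b)\,t_0\,e^{-C\vartheta}.
\label{lo}
\end{equation}

Together, Eqs.~(\ref{up}) and (\ref{lo}) say that $\ln(\tilde t/t_0)=O(\vartheta+b/T)$. Put
\begin{equation}
\delta=(1+\nu)\,\epsilon\,\ln^{3/2}(1/\epsilon)
\end{equation}
and choose $T=4b\max(1,\delta^{-2/5})$, which is below $\epsilon^{-1/2}$. We have proved the following result. {\it There are positive $\epsilon_0$ and $C$, depending only on $d$ and $\gamma$, such that for every force obeying Eq.~(\ref{ass}) and all $t,\omega>0$ with $\epsilon\le\epsilon_0$,}
\begin{equation}
\frac{m}{m^*}=\frac{t_0}{t}\,e^R=\frac{(2g^2P^2)^\nu}{\Gamma(1+\nu)}\,e^{-g^2+R},\qquad
|R|\le C\left(\delta+\delta^{2/5}\right).
\label{main}
\end{equation}

The remainder vanishes when $g\to\infty$ with $\nu$ bounded, and also when $\nu$ grows slowly enough that $\delta\to0$. For $\nu\ln g\to0$ we recover the Lang-Firsov mass. This includes the limit $\lambda=E_p/zt\to\infty$ at any fixed $\omega/t$, however small. The factor $1/\Gamma(1+\nu)$ is the Landau-Zener factor known from two-level semiclassics \cite{ben}.

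For $\nu\gg1$, restoring $\omega$ and writing $x=t/(\gamma E_p)=1/(z\gamma\lambda)$, Stirling's formula gives the adiabatic hopping integral
\begin{equation}
\tilde t=\sqrt{\frac{\gamma E_p\omega}{\pi}}\,
\exp\left\{-\frac{\gamma E_p}{\omega}\left[1-x^2\left(\ln\frac{2P}{x}+\frac12\right)\right]+R+O(1/\nu)\right\}.
\label{ad}
\end{equation}
Both corrections vanish in the window $x^2\ln^{3/2}(1/x)\ll\omega/t\ll x$. If $\omega\to0$ at fixed small $x$, the remainder $R$ changes the square bracket by at most $O(x^3\ln^{3/2}(1/x))$. In that limit Eq.~(\ref{ad}) determines the exponent through order $x^2$, but not the prefactor.

With $P=1$ the square bracket agrees with the expansion of the two-site Holstein exponent \cite{akr}. The factor $P$ comes from virtual hops to the other neighbours, whose energies shift while the distortion tunnels. It multiplies $\tilde t$ by $P^{2\nu}$, so for $P\ne1$ two sites give an adiabatic mass that is wrong by an exponentially large factor. In the Holstein model $\gamma=1$ and $P=2^{z-1}$, and the factor is $2^{10\nu}$ in three dimensions. For the chain of Ref.~\cite{alekor}, with $f_m(0)\propto(m^2+1)^{-3/2}$, the sums defining $W(n)$ give $\gamma\approx0.39$ and $P\approx1.05$. The two-site picture is thus much better for this SFP than for the SHP.

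The nearest-ion force of Ref.~\cite{ay} has $\gamma=1/2$ and $P=1$ exactly. The exponent given there tends to $g^2\sqrt{1-x^2}$ as $\omega\to0$. It lacks the logarithm in Eq.~(\ref{ad}), and so overestimates the mass by $(2/x)^{2\nu}$ to this order.

At equal $E_p$, $t$ and $\omega$, and with the same accuracy as Eq.~(\ref{ad}), the two adiabatic masses are related by
\begin{equation}
\frac{m_{SFP}}{m_{SHP}}\simeq\frac{1}{\sqrt\gamma}\exp\left\{-(1-\gamma)\frac{E_p}{\omega}
-\frac{t^2}{\omega E_p}\left[\frac1\gamma\left(\ln\frac{2P\gamma E_p}{t}+\frac12\right)-\ln\frac{2^zE_p}{t}-\frac12\right]\right\}.
\end{equation}

In conclusion, Eq.~(\ref{main}) gives the mass of the strongly coupled polaron on an infinite lattice, for a force of any range and with an error bound valid at every phonon frequency. It proves that the SFP with $\gamma<1$ is exponentially lighter than the SHP at strong coupling, and it identifies the lattice factor absent from two-site models. We have not evaluated the constants $\epsilon_0$ and $C$. The result does not cover intermediate coupling or dispersive phonons.

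\end{document}
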